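\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\title[Wild uniformization of preimage trees]{Arboreal Galois representations and wild uniformization of preimage trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{abstract}
Let $f$ be a monic polynomial of degree $d$ with good reduction over a local field of residue characteristic $p$. When $p\nmid d$, Ingram showed that Galois acts on the iterated preimages of an escaping point through a finite-index subgroup of a Kummer group. We prove an open image theorem that allows $p\mid d$ and assumes only that the reduction is separable. The Kummer group is replaced by the monodromy group at infinity of the reduced polynomial, and when $d$ is a power of $p$ one must pass to subtrees. We show that wild inertia acts through a nilpotent group of finite exponent, estimate the size of the image, and compute it for a generic reduction. We also determine, with no hypothesis on degree or reduction, when the image is commensurable with a Kummer group.
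\end{abstract}

\maketitle

Over a $p$-adic field, Tate's uniformization converts the Galois theory of torsion on an elliptic curve with split multiplicative reduction into Kummer theory. Ingram \cite{ingram} found a counterpart in polynomial dynamics. Let $K$ be a non-archimedean local field, with finite residue field $k$ of characteristic $p$. Let $f\in K[z]$ be monic of degree $d\geq 2$, and let $P\in K$ lie outside the filled Julia set, so that $f^n(P)\to\infty$. Except in Theorem~\ref{th:rational}, we assume that no iterated preimage of $P$ is a critical point. These preimages then form a rooted $d$-ary tree $T$. We write $\Gcal_{f,P}\subseteq\Aut(T)$ for the image of the absolute Galois group, and $K_n=K(f^{-n}(P))$.

A \emph{Kummer subgroup} of $\Aut(T)$ is the group $\ZZ_d\rtimes\ZZ_d^\times$ of affine maps, for some compatible labelling of the levels of $T$ by the rings $\ZZ/d^n\ZZ$. Ingram proved that if $K/\QQ_p$ is finite, $f$ has good reduction, and $p\nmid d$, then $\Gcal_{f,P}$ has finite index in a Kummer subgroup. His proof uses the \emph{B\"ottcher series} $\Omega(x)=x+O(x^2)$, defined by $\Omega(1/f(z))=\Omega(1/z)^d$, which has integral coefficients under those hypotheses.

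Our aim is to allow $p$ to divide $d$. Throughout, we write
\[d=mq,\qquad p\nmid m,\qquad q\text{ a power of }p.\]
We replace the condition $q=1$ by the weaker condition that the reduction $\bar f\in k[z]$ is \emph{separable}, that is, $\bar f'\neq0$. This excludes only the reductions that are polynomials in $z^p$. Let $T_{\bar f}$ be the tree of iterated preimages of $1/t$ under $\bar f$, and let
\[\Mon(\bar f)\subseteq\Aut(T_{\bar f})\]
be the image of the absolute Galois group of $k((t))$. This is the decomposition group at infinity in the arithmetic iterated monodromy group of $\bar f$. Two subgroups are \emph{commensurable} if their intersection has finite index in each.

\begin{theorem}\label{th:main}
Let $K$ be a non-archimedean local field of any characteristic, let $f\in K[z]$ be monic with good, separable reduction, and let $P\in K$ lie outside the filled Julia set.
\begin{enumerate}
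\item[(a)] If $d$ is not a power of $p$, there is an isomorphism $T\cong T_{\bar f}$ under which $\Gcal_{f,P}$ is commensurable with $\Mon(\bar f)$. If $p\nmid d$, then $\Gcal_{f,P}$ is a subgroup of finite index in $\Mon(\bar f)$.
\item[(b)] For every $d$, the commensurability in \textup{(a)} holds with $(K(Q),Q)$ in place of $(K,P)$, for all $Q\in f^{-n}(P)$ with $n$ sufficiently large.
\end{enumerate}
\end{theorem}

When $p\nmid d$, the group $\Mon(\bar f)$ has finite index in a Kummer subgroup, so (a) contains Ingram's theorem. The restriction on $d$ in (a) cannot be removed; see Example~\ref{ex}. The isomorphism of trees takes the place of the B\"ottcher coordinate, but it is not given by a power series. It matches each preimage with a nearby point in characteristic $p$, by means of tilting.

When $p\mid d$, the image is very different from a Kummer subgroup.

\begin{theorem}\label{th:size}
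In the setting of Theorem~\ref{th:main}, suppose that $p\mid d$. Then the wild inertia subgroup of $\Gcal_{f,P}$ is infinite, nilpotent, and of finite exponent. In particular, $\Gcal_{f,P}$ is solvable. Moreover:
\begin{enumerate}
\item[(a)] If $m>1$, then $\log[K_n:K]\sim c\,m^n$, where $c>0$ depends only on $\bar f$.
\item[(b)] If $m=1$, then $n\ll\log[K_n:K]\ll n^{c}$, where $c$ depends only on $\bar f$. One may take $c=1$ if $d=p$, or if the coefficient of $z^{d-1}$ in $f$ is a unit.
\end{enumerate}
\end{theorem}

Thus $[K_n:K]$ grows doubly exponentially just when $d$ has both a tame and a wild part, and it is the tame part that sets the rate. For a generic reduction in such a degree, we can describe the group explicitly.

\begin{theorem}\label{th:generic}
In the setting of Theorem~\ref{th:main}, suppose that $m,q>1$ and that the coefficient of $z^{d-1}$ in $f$ is a unit. Let $\kappa_j=\FF_p(\mu_{(q-1)m^j})$. Then the inertia subgroup of $\Mon(\bar f)$ is isomorphic to
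\[\Big(\prod_{j\geq1}\kappa_j\Big)\rtimes\varprojlim_j\mu_{(q-1)m^j},\]
where the roots of unity act on the additive groups $\kappa_j$ by multiplication, and
\[[K_n:K]\asymp m^{2n}\prod_{j=1}^n\#\kappa_j.\]
\end{theorem}

For instance, take $f(z)=z^6+z^5$ and $P=1/p$ over $\QQ_p$. Up to bounded factors, $[K_n:K]$ is $36^n$ if $p\geq5$, is $4^n3^{2^n}$ if $p=3$, and is $9^n2^{3^n}$ if $p=2$.

The first assertion of Theorem~\ref{th:size} extends, apart from infinitude, to rational maps and arbitrary base points. Separability is exactly the hypothesis it needs.

\begin{theorem}\label{th:rational}
Let $K/\QQ_p$ be finite, let $f\in K(z)$ have degree at least $2$ and good reduction, and let $P\in\PP^1(K)$ have infinite backward orbit. Let $K_\infty$ be the field generated by this orbit. The wild inertia subgroup of $\Gal(K_\infty/K)$ is nilpotent of finite exponent if and only if the reduction of $f$ is separable.
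\end{theorem}

Finally, Ingram's conclusion does hold for some polynomials with inseparable reduction, such as $z^p$. The next result shows that it holds only when his proof applies.

\begin{theorem}\label{th:converse}
Let $K/\QQ_p$ be finite, let $f\in K[z]$ be monic of degree at least $2$, with any reduction, and let $P\in K$ lie outside the filled Julia set. Let $\alpha\in\overline K$ be a fixed point of $f$. Then $\Gcal_{f,P}$ is commensurable with a Kummer subgroup if and only if the B\"ottcher series of $f(z+\alpha)-\alpha$ has integral coefficients.
\end{theorem}

We do not determine the image for the remaining polynomials with inseparable or bad reduction, nor the exact order of growth in Theorem~\ref{th:size}(b).

The closest earlier work is that of Anderson, Hamblen, Poonen, and Walton \cite{ahpw} on $z^p-c$. When $v(c)=-pv(p)/(p-1)$, this polynomial has potentially good, separable reduction. They show in that case that a high ramification group is trivial and that, for suitable base points, inertia acts through an elementary abelian $p$-group. Two of their ideas reappear in Lemma~\ref{lem:nilpotent}: a vertex is determined by its parent together with a small disk containing it, and wild inertia acts on residue classes by translations.

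Ferraguti, Ingram, and Pagano \cite{fip} extend Ingram's construction to tame superattracting fixed points. Salerno and Silverman \cite{ss} and Fu and Nie \cite{fn} study the convergence of the B\"ottcher series when $p\mid d$, and Tedeschi \cite{tedeschi} studies iterated monodromy of additive polynomials in characteristic $p$. For inseparable reduction, the fields generated by a single branch of $T$ are studied by Berger \cite{berger}, Adams \cite{adams}, and Barcau and Pa\c{s}ol \cite{bp}. The necessity of separability in Theorem~\ref{th:rational} rests on the deep ramification of such branches, a phenomenon found in those papers; we include a proof of the form we need. The principle that extensions of bounded ramification can be transferred to characteristic $p$ goes back to Krasner and Deligne \cite{deligne}.

\section{Proof of Theorem~\ref{th:main}}

Let $\Ocal$ be the ring of integers of $K$, let $\pi$ be a uniformizer, and normalize the valuation by $v(\pi)=1$. Let $C$ be the completion of $\overline K$, and let $D=\{x\in C:v(x)>0\}$. For a complete discretely valued field $L$ with perfect residue field, we write $v_L$ for its normalized valuation, $G_L=\Aut(\overline L/L)$, and $G_L^u$ for the upper ramification groups. The wild inertia group consists of the $\sigma$ with $v(\sigma y/y-1)>0$ for all $y\neq0$. Differents are denoted by $\df$.

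We first recall some ramification theory for extensions that need not be Galois; see \cite[Ch.~IV]{serre}, the appendix of \cite{deligne}, and \cite[\S2]{cg}. Let $y$ be a uniformizer of a separable, totally ramified extension of $L$, and let $Y$ be its set of conjugates. For $y,y'\in Y$, put
\[\delta(y,y')=\frac{v(y'/y-1)}{v(y)}.\]
The condition $\delta\geq u$ is an equivalence relation on $Y$, whose classes we call \emph{$u$-clusters}. The Herbrand function of the extension is
\[\phi(u)=\frac1{\#Y}\sum_{y'\in Y}\min\{u,\delta(y,y')\}.\]
\begin{enumerate}
\item[(R1)] For $u>0$, the $u$-clusters are the orbits of $G_L^{\phi(u)}$. There are $1/\phi'(u)$ of them, where $\phi'$ is the left derivative.
\item[(R2)] Herbrand functions compose in towers.
\item[(R3)] If $L'/L$ is finite and separable, and $o(u)$ is the size of a $G_L^u$-orbit of embeddings of $L'$, then $v_L(\df_{L'/L})=\int_{-1}^\infty(1-1/o(u))\,du$. In particular, $G_L^u$ fixes $L'$ when $u>2v_L(\df_{L'/L})$.
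\end{enumerate}

Next we recall tilting \cite{wintenberger}, \cite[\S3]{scholze}. Put $E=k((t))$, and let $C^\flat$ be the completion of $\overline E$, with $v(t)=1$. Suppose that $K$ has characteristic zero, and let $K_\pi$ be generated over $K$ by a compatible system of $p$-power roots of $\pi$. There are an identification $G_E=\Gal(\overline K/K_\pi)$ and a map $y\mapsto y^\sharp$ from $C^\flat$ to $C$ with the following properties. The map is multiplicative, $G_E$-equivariant, and valuation-preserving; it sends $t$ to $\pi$; and it induces an isomorphism of $k$-algebras
\[\Ocal_{C^\flat}/t\cong\Ocal_C/\pi.\]
It follows that the wild inertia group of $E$ is the intersection of $G_E$ with that of $K$. If $K$ has characteristic $p$, we simply take $E=K$, $t=\pi$, and $y^\sharp=y$.

\begin{lemma}\label{lem:open}
Let $L/K$ be a Galois extension fixed by some $G_K^u$, and let $H$ be an open subgroup of $G_E$. Then $H$ has open image in $\Gal(L/K)$, and the wild inertia subgroup of $H$ has open image in that of $\Gal(L/K)$.
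\end{lemma}

\begin{proof}
We may assume that $K$ has characteristic zero and that $u>0$. Since $G_K^u$ lies in the wild inertia group, it suffices to show that $G_EG_K^u$ has finite index in $G_K$. Let $y=\pi^{1/p^j}$. If $\zeta$ has order $p^i$ with $1\leq i\leq j$, then $\delta(y,\zeta y)=p^{j-i+1}v(p)/(p-1)$. At this value there are $p^{j-i}$ clusters, and $\phi$ equals $(j-i+p/(p-1))v(p)$. By (R1), the number of $G_K^u$-orbits on the conjugates of $y$ is bounded independently of $j$, as required.
\end{proof}

Call $F\in\Ocal[[x]]$ \emph{admissible} if its reduction satisfies $\bar F(0)=0$ and $\bar F'\neq0$. Its \emph{degree} is $\ord\bar F$, and we put $w(F)=\ord\bar F'$. By Weierstrass preparation, $F$ maps $D$ onto $D$ with this degree, and
\begin{equation}\label{eq:siblings}
v(x-x')\leq v(F'(x))\qquad\text{if }F(x)=F(x')\text{ and }x\neq x'.
\end{equation}
The same holds for $\bar F$ on the open unit disk of $C^\flat$. Given admissible series $F$ and $g$, and $a\in D$, put
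\[T_n(a)=F^{-n}(a),\qquad Y_n(a)=g^{-1}(T_n(a)).\]
For $b$ in the open unit disk of $C^\flat$, define $T_n(b)$ and $Y_n(b)$ in the same way, using $\bar F$ and $\bar g$. The extra series $g$ is needed for Theorem~\ref{th:rational}; for Theorem~\ref{th:main} one may take $g(x)=x$.

\begin{lemma}\label{lem:shadow}
Let $F$ and $g$ be admissible, with $F$ of degree $d\geq2$. Let $a\in D$ be separable over $K$, with $\max\{w(F),w(g)\}\,v(a)\leq1/4$. Choose $b\in\overline E$ with $b^\sharp\equiv a\pmod\pi$. Then there are bijections $T_n(b)\to T_n(a)$ and $Y_n(b)\to Y_n(a)$ which carry $\bar F,\bar g$ to $F,g$ and commute with the stabilizer of $a$ and $b$ in $G_E$. Furthermore, some $G_K^u$ fixes all the sets $Y_n(a)$ pointwise.
\end{lemma}

\begin{proof}
Since $w(F)\geq1$, we have $v(b)=v(a)\leq1/4$. Let $y\in T_n(b)$, so that $v(y)=v(a)/d^n$. Suppose that $\bar F(y)$ has been matched with $x_0\in T_{n-1}(a)$, and that $v(x_0-\bar F(y)^\sharp)\geq r$, where $3/4<r\leq1$. Working modulo $\pi$, we find
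\[v(F(y^\sharp)-x_0)\geq r,\qquad v(F'(y^\sharp))=w(F)v(y)\leq\frac1{4d^n}.\]
Hensel's lemma gives a solution of $F(x)=x_0$ with $v(x-y^\sharp)\geq r-1/(4d^n)$, and we match $y$ with $x$. Starting from $r=1$, the precision stays above $3/4$ on every level.

By \eqref{eq:siblings}, distinct points in a fibre of $\bar F$ have differences of valuation at most $1/4$. So we obtain all $d$ solutions of $F(x)=x_0$, and $x$ is the only one with $v(x-y^\sharp)>1/4$. This characterization gives the equivariance. One more step of the same kind, with $g$ in place of $F$, matches $Y_n(b)$ with $Y_n(a)$.

The derivative of $F^n\circ g$ at a point $x\in Y_n(a)$ has valuation less than $1/2$. Hence $v(\df_{K(x)/K(a)})<1/2$, and the last claim follows from (R3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $F(x)=1/f(1/x)\in x^d(1+x\Ocal[[x]])$, an admissible series of degree $d$. For any non-zero $b\in\overline E$ with $v(b)>0$, the isomorphism $k((b))\cong k((t))$ identifies the tree $T(b)$ with $T_{\bar f}$. Since $E(b)/k((b))$ is finite, an open subgroup of $G_E$ fixing $b$ acts on $T(b)$ through an open subgroup of $\Mon(\bar f)$.

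If $Q$ lies on a high level of $T$, then Lemma~\ref{lem:shadow} applies to $1/Q$. Together with Lemma~\ref{lem:open}, this proves (b). It also shows that some $G_K^u$ acts trivially on all of $T$.

For (a), let $a=1/P$, and choose a monomial $b\in E$ with $v(a/b^\sharp-1)\geq1$. We construct an isomorphism $\theta:T(b)\to T(a)$ such that
\begin{equation}\label{eq:theta}
v(\theta(y)/y^\sharp-1)\geq q^{-n}\qquad\text{for }y\in T_n(b).
\end{equation}
Suppose that $y_0\in T_{n-1}(b)$ has been matched with $x_0$. Let $\epsilon=q^{1-n}$, choose $y_1$ with $\bar F(y_1)=y_0$, and consider
\[A(Z)=\frac{F(y_1^\sharp Z)-x_0}{y_0^\sharp},\qquad A^\flat(Z)=\frac{\bar F(y_1Z)-y_0}{y_0}.\]
These series converge on the closed unit disk. Their coefficients are integral, and correspond under $\sharp$ modulo elements of valuation at least $\epsilon$. Both reduce to $Z^d-1=(Z^m-1)^q$, so each has $d$ roots.

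Expand $A^\flat$ about one of its roots $z$, and expand $A$ about $z^\sharp$. In either expansion the coefficient $c_q$ is a unit. For $0<r<\epsilon/q$, the number of roots whose difference from the centre has valuation at least $r$ is the largest $i$ minimizing $v(c_i)+ir$. The minimum is at most $qr<\epsilon$, so this number is the same for the two series. Hence their roots can be paired with precision $r$. As there are only finitely many pairings, one of them has precision $\epsilon/q$. This gives \eqref{eq:theta} on level $n$.

By \eqref{eq:siblings}, distinct points $y,y'\in T_n(b)$ with the same parent satisfy
\[v(y'/y-1)\leq(w(F)-1)v(b)/d^n.\]
Since $m>1$, this is less than $q^{-n}$ for all $n$ greater than some $n_1$. On those levels, $\theta(y)$ is the only child of $\theta(\bar F(y))$ satisfying \eqref{eq:theta}. So $\theta$ commutes with the open subgroup of $G_E$ that fixes the first $n_1$ levels of both trees. The image of this subgroup is open in $\Mon(\bar f)$, and it is open in $\Gcal_{f,P}$ by Lemma~\ref{lem:open}.

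If $q=1$, distinct points on the same level satisfy $v(y'/y-1)=0$. Then $\theta$ commutes with all of $G_E$, and wild inertia acts trivially on $T$. Since $G_E$ and wild inertia generate $G_K$, the group $\Gcal_{f,P}$ is the image of $G_E$. This completes the proof.
\end{proof}

When $q=1$, each $y\in T_n(t)$ satisfies $v(y/s-1)>0$ for exactly one $d^n$th root $s$ of $t$. This identifies $T_{\bar f}$ with the tree of iterated $d$th roots of $t$, which is why $\Mon(\bar f)$ then has finite index in a Kummer subgroup.

\section{Proof of Theorem~\ref{th:size}}

We now study the trees in characteristic $p$. Let $F$ and $g$ be admissible, with $F$ of degree $d=mq\geq2$, and write $T_n=T_n(t)$ and $Y_n=Y_n(t)$. Let $\phi$ and $\phi_g$ be the Herbrand functions of $k((x))$ over $k((\bar F(x)))$ and over $k((\bar g(x)))$. The points of $T_n$ are the conjugates of a uniformizer of a totally ramified extension of $E$, with Herbrand function the iterate $\phi^n$. The same holds for $Y_n$, with Herbrand function $\phi^n\circ\phi_g$.

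For $y\in T_1$, the series $\bar F(yZ)/t-1$ reduces to $Z^d-1$. So the relation $\delta>0$ has $m$ classes in $T_1$, each of size $q$. Likewise, it has at least $m^n$ classes in $Y_n$. Let $u_1$ be the least positive value of $\delta$ on $T_1$, which is $\infty$ if $q=1$. Then $\phi$ is concave, and
\[\phi(u)=u/m\qquad\text{for }0\leq u\leq u_1.\]

We will use a theorem of Hall \cite{hall}: if $N$ is a normal subgroup of $\Gamma$, and both $N$ and $\Gamma/[N,N]$ are nilpotent, then $\Gamma$ is nilpotent, of class bounded in terms of their classes.

\begin{lemma}\label{lem:nilpotent}
The wild inertia group of $E$ acts on $\bigcup_nY_n$ through a nilpotent group of finite exponent.
\end{lemma}

\begin{proof}
The values of $\delta$ on a fibre of $Y_n\to T_n$ do not depend on $n$. Choose $U>0$ larger than all the finite ones, and let $Z_n$ be the set of $U$-clusters in $Y_n$. A point of $Y_n$ is determined by its images in $T_n$ and $Z_n$. The same applies to $T_{n+1}\to T_n$, which is the case $g=F$. By induction on the level, it therefore suffices to bound, for each $g$, the class and exponent of the action of wild inertia on $Z_n$, uniformly in $n$. Put $U'=\phi_g(U)$. By (R1),
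\begin{equation}\label{eq:count}
\frac1{\#Z_n}=\phi_g'(U)\prod_{j=0}^{n-1}\phi'(\phi^j(U')).
\end{equation}

Suppose first that $m>1$. Then $\phi^j(U')\leq U'/m^j$, so all but finitely many factors in \eqref{eq:count} equal $1/m$. Thus $\#Z_n\leq Bm^n$ for some constant $B$. The classes of the relation $\delta>0$ are permuted transitively by $G_E$, so each contains at most $B$ clusters. Wild inertia preserves each of these classes. It therefore acts through a subgroup of a product of $p$-groups of order at most $B!$, and we are done.

Now suppose that $m=1$. Then $\phi$ is the identity on $[0,u_1]$, and has slope $1/r<1$ just to the right of $u_1$. Increase $U$ so that $U'>u_1$. By concavity,
\begin{equation}\label{eq:contract}
u_1<\phi^j(U')\leq u_1+(U'-u_1)/r^j,
\end{equation}
and so $\#Z_n\leq Br^n$ for some $B$. The slopes of $\phi^n$ at $u_1$ show that $T_n$ is a single $u_1$-cluster, and that the set $S_n$ of its classes for the relation $\delta>u_1$ has $r^n$ elements. By (R1), the group $G_E^{u_1}$ is transitive on $S_n$, while $G_E^{\phi^n(U')}$ acts trivially on it. Hence $\bar g$ induces a map $Z_n\to S_n$, whose fibres have at most $B$ elements.

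Let $\Gamma$ be the permutation group of $Z_n$ induced by inertia, with lower ramification groups $\Gamma_i$. Let $N$ be the kernel of the action of the wild subgroup $\Gamma_1$ on $S_n$. The orbits of $N$ have size at most $B$, so $N$ has bounded class and exponent. Fix $x\in T_n$, and $\lambda$ of valuation $(1+u_1)v(x)$. Reducing $(y-x)/\lambda$ embeds $S_n$ in $\overline k$, and an element $\sigma$ of wild inertia acts as translation by the reduction of $(\sigma x-x)/\lambda$. Thus $\Gamma_1/N$ is elementary abelian and acts simply transitively on $S_n$. This bounds the exponent of $\Gamma_1$.

To bound the class, let $e$ be the prime-to-$p$ part of $\max\{d,\deg g\}!$. The points of each $T_j$ have $p$-power degree over $E$. By Abhyankar's lemma, after base change to $E^{\mathrm{ur}}(t^{1/e})$ each fibre of $\bar F$ or $\bar g$ generates a Galois $p$-extension of the field generated by its image. Hence $[\Gamma:\Gamma_1]\leq e$.

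Let $\psi$ be the inverse Herbrand function of the extension with group $\Gamma/N$. Its slope at $u$ is the index of $(\Gamma/N)^u$. This is at most $e$ for $u\leq u_1$, and at most $er^n$ for all $u$. So \eqref{eq:contract} gives $\psi(\phi^n(U'))\leq eU'$. Since $N^{\psi(u)}=N\cap\Gamma^u$, and $\Gamma^{\phi^n(U')}$ is trivial, the upper jumps of $N$ are at most $eU'$.

By the Hasse--Arf theorem, the upper jumps of $N/[N,N]$ are positive integers. So the images of the groups $N\cap\Gamma_i$ filter $N/[N,N]$ in at most $eU'$ steps. As $[\Gamma_1,\Gamma_i]\subseteq\Gamma_{i+1}$ and $\Gamma_1/N$ is abelian, the group $\Gamma_1/[N,N]$ has class at most $eU'+1$. Hall's theorem now bounds the class of $\Gamma_1$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Take finitely many triples $(F,g,a)$ as in Lemma~\ref{lem:shadow}. Let $L/K$ be a Galois extension that is unramified over the field generated by all the corresponding sets $Y_n(a)$ and finitely many other elements. Then the wild inertia subgroup $W$ of $\Gal(L/K)$ is nilpotent of finite exponent.
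\end{lemma}

\begin{proof}
Let $H$ be the open subgroup of $G_E$ fixing the other elements and all the points $a$ and $b$. By Lemmas~\ref{lem:shadow} and~\ref{lem:nilpotent}, the image in $W$ of the wild inertia subgroup of $H$ is nilpotent of finite exponent. This image is open by Lemma~\ref{lem:open}. So $W$ has an open normal nilpotent subgroup $N$ of some exponent $p^s$. Since $W/N$ is a finite $p$-group, the augmentation ideal of $(\ZZ/p^s\ZZ)[W/N]$ is nilpotent. Hence $W/[N,N]$ is nilpotent, and Hall's theorem applies.
\end{proof}

Let $M_n$ be the permutation group of $T_n$ induced by $G_E$.

\begin{lemma}\label{lem:mixed}
If $m,q>1$, then $\log\#M_n\sim c\,m^n$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $N_n$ be the kernel of $M_n\to M_{n-1}$, and take $U$ as in the proof of Lemma~\ref{lem:nilpotent} with $g=F$. Choose one vertex in each of the $m$ classes of $T_1$ for the relation $\delta>0$. For large $n$, these classes are the orbits of $G_E^{\phi^n(U)}$ on $T_1$. So every $U$-cluster in $T_n$ contains a point above a chosen vertex.

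An element of $N_n$ that fixes all such points stabilizes every cluster and fixes $T_{n-1}$, and so is trivial. Above a chosen vertex $x$, the group $N_n$ acts through a subgroup of a copy of $N_{n-1}$, because $k((x))\cong E$. Therefore $\#N_n\leq(\#N_{n-1})^m$ for large $n$. It follows that $m^{-n}\log\#N_n$ converges, and hence so does $m^{-n}\log\#M_n$.

It remains to show that the limit is positive. Two points of $T_n$ have $\delta=u_1$, so $u=\phi^n(u_1)=u_1/m^n$ is an upper jump of the inertia subgroup $\Gamma$ of $M_n$. Let $i$ be the corresponding lower jump. Put $e=[\Gamma:\Gamma_1]$ and $e_j=e/\gcd(e,j)$. By \cite[Ch.~IV, Prop.~9]{serre}, conjugation makes $\Gamma_j/\Gamma_{j+1}$ a vector space over $\FF_p(\mu_{e_j})$ for $j\geq1$. In particular, $e$ divides $j(\#\Gamma_j-\#\Gamma_{j+1})$. Thus
\[u\,e\,\#\Gamma_1=\sum_{j=1}^i\#\Gamma_j=i\,\#\Gamma_i+\sum_{j=1}^{i-1}j(\#\Gamma_j-\#\Gamma_{j+1})\equiv i\,\#\Gamma_i\pmod e.\]
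So $e_i$ is the prime-to-$p$ part of the denominator of $u$. It is therefore divisible by $m^{n-n_0}$, for a constant $n_0$. The non-zero space $\Gamma_i/\Gamma_{i+1}$ then gives
\[\log_p\#M_n\geq[\FF_p(\mu_{m^{n-n_0}}):\FF_p]\gg m^n,\]
since $p$ topologically generates an open subgroup of $\ZZ_m^\times$.
\end{proof}

\begin{lemma}\label{lem:pure}
If $m=1$, then $n\ll\log\#M_n\ll n^c$ for some $c$. If $\delta$ takes only one finite value on $T_1$, one may take $c=1$.
\end{lemma}

\begin{proof}
The wild inertia subgroup $W_n$ of $M_n$ is transitive on $T_n$, which gives the lower bound. The quotient $M_n/W_n$ is metacyclic of exponent dividing $(d!)^n$, so its order is at most $(d!)^{2n}$.

Write $d^n=p^\ell$. We can choose $h_1,\dots,h_\ell\in W_n$ generating a transitive subgroup, since each new generator can be chosen to multiply the size of an orbit by at least $p$. The centralizer of this subgroup acts freely, so it has order at most $p^\ell$. Let $V_i$ be the upper central series of $W_n$. The map $\sigma\mapsto([\sigma,h_1],\dots,[\sigma,h_\ell])$ sends $V_{i+1}$ to $V_i^\ell$, and its fibres lie in cosets of the centralizer. Hence
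\[\log_p\#V_{i+1}\leq\ell+\ell\log_p\#V_i.\]
By Lemma~\ref{lem:nilpotent}, the class of $W_n$ is at most a constant $c$, so $\log\#W_n\ll n^c$. If $\delta$ takes only one finite value, then $S_n=T_n$ in the proof of that lemma, and $\#W_n=d^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:size}]
Take $F(x)=1/f(1/x)$. Wild inertia has infinite image, because the points of $f^{-n}(P)$ have valuation $v(P)/d^n$. The image is nilpotent of finite exponent by Lemma~\ref{lem:transfer}, applied to the vertices on a high level of $T$. The quotient by wild inertia is metabelian, so $\Gcal_{f,P}$ is solvable.

If $m>1$, Theorem~\ref{th:main}(a) gives $[K_n:K]\asymp\#M_n$, and Lemma~\ref{lem:mixed} applies. If $m=1$, Theorem~\ref{th:main}(b) gives, for some $n_0$,
\[\#M_{n-n_0}\ll[K_n:K]\ll(\#M_{n-n_0})^{d^{n_0}},\]
and Lemma~\ref{lem:pure} applies. When $d=p$, clusters in $T_1$ have size $1$ or $p$, so $\delta$ takes only one finite value.

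Finally, suppose that $p\mid d$ and that the coefficient of $z^{d-1}$ is a unit, so that $w(F)=d$. Expand $\bar F(y(1+Z))/\bar F(y)-1$ in powers of $Z$, with coefficients in $k[[y]]$. The coefficient of $Z$ has valuation $v(y)$, those of $Z^2,\dots,Z^{q-1}$ have valuation at least $v(y)$, and that of $Z^q$ is a unit. By the Newton polygon, for any $m$,
\begin{equation}\label{eq:onebreak}
\text{the only finite positive value of $\delta$ on a fibre of $\bar F$ is }1/(q-1).
\end{equation}
This gives the last claim.
\end{proof}

\section{Proofs of the other results}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Write $\bar F(x)=(x^q/h(x))^m$, where $h=1+c_1x+c_2x^2+\cdots\in k[[x]]$. Our hypothesis says that $c_1\neq0$. For $x\in T_n(t)$, let $s=s(x)$ be the unique solution of $s^{d^n}=t$ with $v(x/s-1)>0$, and put $X=x/s$. Note that $s(\bar F(x))=s^d$.

We claim that $v(X-1)\geq v(s)/q$. This is trivial for $n=0$. If it holds for the parent of $x$, then $(X^q/h(x))^m=\bar F(x)/s^d$ gives
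\begin{equation}\label{eq:approx}
v(X^q-h(x))\geq m\,v(s),
\end{equation}
and the claim follows for $x$. Now put
\[R_s(Z)=Z^q-c_1sZ-1-c_2s^2.\]
Then $R_s(X)-(X^q-h(x))$ has valuation greater than $2v(s)$. Also $m>q/(q-1)$, because $m\geq3$ when $q=2$. So \eqref{eq:approx} gives $v(R_s(X))>qv(s)/(q-1)$.

The differences of distinct roots of $R_s$ are the solutions of $\lambda^{q-1}=c_1s$. Hence exactly one root $X^*$ satisfies $v(X-X^*)>v(s)/(q-1)$. The map $x\mapsto(s,X^*)$ is Galois-equivariant, and by \eqref{eq:onebreak} it is injective on the children of a given vertex. There are $d$ children and $mq$ possible pairs, so every pair occurs. Therefore, up to a purely inseparable extension, $E(T_n(t))$ is generated by the solutions of $s^{d^j}=t$ for $1\leq j\leq n$, together with the roots of the corresponding $R_s$.

On level $j$, the elements $\lambda$ form a coset $\lambda_j\mu_{(q-1)m^j}$. Put $\tau=t^{1/((q-1)m^n)}$. Over the perfect closure of $\overline k((t))$, the elements $s$ and $\lambda$ generate the perfect closure $E'$ of $\overline k((\tau))$. Substituting $Z=\lambda Y$ turns $R_s(Z)=0$ into
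\[Y^q-Y=\lambda^{-q}+c_2s^2\lambda^{-q}.\]
The last term is integral, so over $E'$ this equation has the same splitting field as $Y^q-Y=\lambda^{-1}$. By Artin--Schreier theory, the wild inertia subgroup of $M_n$ is dual to the image of
\[\bigoplus_{j=1}^n\kappa_j\lambda_j^{-1}\longrightarrow E'/\{y^p-y:y\in E'\}.\]
A non-zero element of the $j$th summand has the same class as its $q^j$th power, which is a constant multiple of $\tau^{-m^{n-j}}$. These pole orders are distinct and prime to $p$, so the map is injective.

The tame quotient of inertia is $\mu_{(q-1)m^n}$. It acts on the dual of $\kappa_j\lambda_j^{-1}$ as $\mu_{(q-1)m^j}$ acts on $\kappa_j$, up to a power of Frobenius. The extension splits by the Schur--Zassenhaus theorem, and this gives the stated inertia group.

The residue field of $E(T_n(t))$ contains $\kappa_n$. Let $k'=k\kappa_n(c_1^{1/(q-1)})$. All the $s$ and $\lambda$ lie in the perfect closure of $k'((\tau))$, and the roots of the $R_s$ generate an extension of exponent $p$ of that field. So the residue field lies in the extension of degree $p$ of $k'$, and the residue degree is $\asymp m^n$. Thus $\#M_n\asymp m^{2n}\prod_{j\leq n}\#\kappa_j$, and Theorem~\ref{th:main}(a) finishes the proof.
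\end{proof}

\begin{example}\label{ex}
Theorem~\ref{th:main}(a) can fail when $d$ is a power of $p$. Let $K=\QQ_2(\sqrt2)$, $f(z)=z^2+z$, and $v(P)=-5$. The polynomial $\bar f^n$ is additive, and its roots lie in an extension of $\FF_2$ of degree at most $2n$. So $\#M_n\leq 2n\cdot2^n$. We show that $[K_n:K]\geq4^{n-1}$.

Take branches $(y_n)$ and $(y_n')$ through the two points of $f^{-1}(P)$, and put $\Delta_n=y_n-y_n'$ and $L=K(y_1)$. Then $\Delta_1=2y_1+1$, so $v_L(y_1)=-5$ and $v_L(\Delta_1)=-1$. We use the identity
\[f(y+u)-f(y)=f(u)+2yu.\]
It gives $v(\Delta_n)=-2^{-n}$, and $v(f(\Delta_n)-\Delta_{n-1})>0$ for $n\geq2$. It also shows that distinct points of $f^{1-n}(y_1)$ differ by units, and likewise for $f^{1-n}(\Delta_1)$. By Hensel's lemma there is a unique $\xi_n\in f^{1-n}(\Delta_1)$ with $v(\xi_n-\Delta_n)>0$, and uniqueness forces $\xi_n\in K_n$.

The fields $L(y_n)$ and $L(\xi_n)$ are totally ramified of degree $2^{n-1}$ over $L$. Their generators have the odd normalized valuations $-5$ and $-1$, and differ from their conjugates by units. So distinct conjugates of a uniformizer have $\delta=5$ in the first field and $\delta=1$ in the second. By (R1), $G_L^5$ fixes $\xi_n$ and is transitive on the conjugates of $y_n$. Hence $[L(y_n,\xi_n):L]=4^{n-1}$.
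\end{example}

\begin{proof}[Proof of Theorem~\ref{th:rational}]
Suppose that $\bar f$ is separable, so that it has finitely many critical points. We may replace $f$ by an iterate. By the argument ending the proof of Lemma~\ref{lem:transfer}, we may also replace $K$ by a finite extension. By Hensel's lemma, $K(x)/K(f(x))$ is unramified unless $\bar x$ is critical. If $\bar P$ is not periodic, each critical point of $\bar f$ occurs on at most one level of the backward orbit of $\bar P$, so inertia has finite image.

We may therefore assume that $\bar P=0$ is fixed. Then $f$ is given on $D$ by an admissible series $F$. Let $T^\circ$ be the set of iterated preimages of $P$ in $D$, including $P$. Choose $j$ so that every critical point of $\bar f$ that eventually maps to $0$ does so within $j$ steps. Then $K_\infty$ is unramified over $K(f^{-j}(T^\circ))$. After enlarging $K$, the map $f^j$ is given on the residue disks of $f^{-j}(D)$ by finitely many admissible series $g$.

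If $F$ has degree $1$, then $T^\circ\subseteq K$. The points of $f^{-j}(T^\circ)$ then have bounded degree, and so generate a finite extension of the $p$-adic field $K$. Otherwise, Hensel's lemma gives a $K$-rational fixed point in $D$, which we move to $0$. Then $v(F(x))\geq\min\{2v(x),v(x)+1\}$, so the valuations of the $n$th preimages of a non-zero point tend uniformly to $0$. Thus $T^\circ$ is the union of a finite set and finitely many trees $T(a)$, with $v(a)$ as small as we like. Lemma~\ref{lem:transfer} now applies.

Conversely, suppose that wild inertia acts through a nilpotent group of finite exponent. In a $p$-adic field, every $x$ with $v(x-1)>pv(p)/(p-1)$ is a $p$th power. By local class field theory and the conductor-discriminant formula, an elementary abelian $p$-extension of a finite extension of $K$ therefore has $v(\df)\leq2v(p)+1$. Every finite Galois subextension of $K_\infty/K$ is built from a tame extension by a bounded number of such steps. So the differents of these subextensions have bounded valuation. We show that this is impossible if $\bar f$ is inseparable.

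Let $L$ be the completion of $K^{\mathrm{ur}}$, and give each residue disk a coordinate over $\Ocal_L$. Between residue disks, $f$ is then given by series whose reductions lie in $\overline k[[x^p]]$. In particular,
\[v(f(x)-f(x'))\geq\min\{p\,v(x-x'),\,1+v(x-x')\}\]
for $x,x'$ in the same disk. The backward orbit of $P$ contains a non-critical point, and hence two distinct points in one residue disk. Pull these back along a common sequence of disks. The valuations of their differences tend to $0$, so one of them eventually has a coordinate of valuation less than $1$.

We thus obtain a branch with coordinates $x_n$ satisfying $v(x_{n+1})=v(x_n)/e_n<1$, where $e_n\leq d$ is the degree of the map of disks. Put $L_n=L(x_n)$. As in \cite{adams}, the positive integers $v(x_n)[L_n:L]$ are non-increasing. So for large $n$ they equal a constant $\nu$, and $[L_{n+1}:L_n]=e_n$.

Fix $j$ with $p^j>\nu$, and let $x=x_{n+j}$ with $n$ large. The conjugates of $x$ over $L_n$ are the roots of $\Phi(X)=x_n$, where $\Phi$ has Weierstrass degree at most $d^j$ and reduction in $\overline k[[X^{p^j}]]$. The Newton polygon of $\Phi(x+Z)-x_n$ shows that at least $p^j$ conjugates $x'$ satisfy $v(x'-x)\geq d^{-j}$.

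Write $x=\gamma(\varpi)$, with $\varpi$ a uniformizer of $L_{n+j}$ and $\gamma\in\Ocal_L[X]$. Then $\gamma(X)-x$ has Weierstrass degree $\nu$. Each of the corresponding conjugates $\varpi'$ of $\varpi$ satisfies $v(\varpi'-\beta)\geq d^{-j}/\nu$ for one of its $\nu$ roots $\beta$ in the open unit disk, and two of them share the same $\beta$. Hence $v(\df_{L_{n+j}/L_n})\geq d^{-j}/\nu$ for all large $n$, and the differents are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
We may extend $K$ and assume that $\alpha=0$. Put $F(x)=1/f(1/x)$. If $\Omega$ is integral, then so is $F=\Omega^{-1}(\Omega^d)$, and $f$ has good reduction. The series $\Omega$ is then a Galois-equivariant bijection of $D$ conjugating $F$ to $x^d$. Since $\Omega(1/P)$ is not a unit, and the cyclotomic character has open image in $\ZZ_d^\times$, Kummer theory gives the conclusion as in \cite{ingram}.

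Conversely, suppose that $\Gcal_{f,P}$ is commensurable with a Kummer subgroup. We proceed in four steps.

\emph{Step 1: $f$ has good reduction.} Every open subgroup of $G_K$ has a bounded number of orbits on the levels of $T$. Let $B=\{|z|\leq R\}$ be a large disk, containing $P$ and $f^{-1}(B)$. The set $f^{-n}(B)$ is a disjoint union of disks, each mapping onto $B$. If it contained two, they would be stable under an open subgroup of $G_K$. Itineraries through them would then give this subgroup at least $2^j$ orbits on level $nj$. So each $f^{-n}(B)$ is a single disk about $0$, of radius $R^{1/d^n}$. The roots of $f$ lie in all these disks, so they are integral.

If $p\nmid d$, then $\Omega$ is integral by \cite{ingram}, so assume that $p\mid d$. Fix $\ell\geq1$, and put $\Phi=F^\ell$ and $N=d^\ell$. Choose a finite extension $L/K$ such that $G_L$ acts through an open subgroup of $\ZZ_d\rtimes\ZZ_d^\times$, with linear parts congruent to $1$ modulo $N$. Fix a branch $(x_n)$ of $F$ above $1/P$, and put $L_n=L(x_n)$. The affine form of the action shows that, for $n\geq\ell$,
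\begin{equation}\label{eq:split}
\text{every solution $y$ of $\Phi(y)=\Phi(x_n)$ lies in $L_n$.}
\end{equation}
Since $v(x_n)=v(x_0)/d^n$, the extension $L_n/L_{n-1}$ is totally ramified of degree $d$ for large $n$. Enlarging $L$, we may assume that every $L_n/L$ is totally ramified. Write $x_n=\gamma_n(\varpi_n)$, with $\varpi_n$ a uniformizer of $L_n$ and $\gamma_n\in\Ocal_L[X]$.

\emph{Step 2: $F$ has no critical point in $D\setminus\{0\}$, and $v(\gamma_n'(\varpi_n))\to0$.} Let $\Gamma$ be the image of the inertia group of $L$ in $\ZZ_p\rtimes\ZZ_p^\times$. It contains the commutator subgroup of an open subgroup, and hence a translation $\sigma\neq1$. By Sen's theorem \cite{sen}, a Lie filtration of $\Gamma$ satisfies $\Gamma(i)\subseteq\Gamma^{ie-c}$, where $e=v_L(p)$ and $c$ is a constant. Applying this to the powers $\sigma^{p^i}$, we see that the $G_L^u$-orbit of $x_n$ has size $\gg q^np^{-u/e}$. By (R3),
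\begin{equation}\label{eq:sen}
v(\df_{L_n/L})\geq n\,v(d)-O(1).
\end{equation}

Let $\lambda\leq v(d)$ be the least valuation of a coefficient of $F'$, so that $v(F'(x_n))=\lambda+O(d^{-n})$. For large $n$, put
\[\epsilon_n=v(F'(x_n))-v(\df_{L_n/L_{n-1}})=\sum_{\iota}v\left(\frac{\iota x_n-x_n}{\iota\varpi_n-\varpi_n}\right),\]
where $\iota$ runs over the $d-1$ non-trivial embeddings of $L_n$ over $L_{n-1}$. Every term in the sum is non-negative. Comparing with \eqref{eq:sen}, we find that $\lambda=v(d)$ and that $\sum\epsilon_n$ converges. The first fact says that $F'$ is $d\,x^{d-1}$ times a unit. By the second, for large $n$ some $\iota$ satisfies $v(\iota\varpi_n-\varpi_n)\geq v(d)/d>\epsilon_n$. The corresponding quotient is congruent to $\gamma_n'(\varpi_n)$ modulo $\iota\varpi_n-\varpi_n$. So $v(\gamma_n'(\varpi_n))\leq\epsilon_n$, which tends to $0$.

\emph{Step 3: the series $\tau_\zeta=\Omega^{-1}(\zeta\Omega)$ are integral for $\zeta\in\mu_N$.} Given $x,y\in D\setminus\{0\}$ with $\Phi(y)=\Phi(x)$, let
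\[\eta(Z)=y+\sum_{i\geq1}\eta_i(x,y)Z^i\]
be the formal solution of $\Phi(\eta(Z))=\Phi(x+Z)$. We claim that, for each $i$,
\begin{equation}\label{eq:taylor}
\liminf_{n\to\infty}\ \min_y\ v(\eta_i(x_n,y))\geq0.
\end{equation}

The map $F$ does not increase distances on $D$. So \eqref{eq:siblings}, which holds for any series of finite Weierstrass degree, shows that differences of distinct conjugates of $x_n$ over $L$ have valuation bounded independently of $n$. The same is then true for $\varpi_n$. The minimal polynomial $Q_n$ of $\varpi_n$ over $L$ satisfies
\[Q_n(\varpi_n+Z)=Q_n'(\varpi_n)\,Z\prod_{\varpi'\neq\varpi_n}\left(1+\frac Z{\varpi_n-\varpi'}\right).\]
By \eqref{eq:sen}, each coefficient of this polynomial tends to $0$ as $n\to\infty$.

By \eqref{eq:split}, we can write $y=h_n(\varpi_n)$ with $h_n\in\Ocal_L[X]$. The series $\Phi\circ h_n-\Phi\circ\gamma_n$ vanishes at $\varpi_n$, so it is divisible by $Q_n$ in $\Ocal_L[[X]]$. Let $\beta_n(Z)$ be the compositional inverse of $\gamma_n(\varpi_n+Z)-x_n$, and put $\tilde\eta(Z)=h_n(\varpi_n+\beta_n(Z))$. By Step 2, the $i$th coefficients of $\beta_n$ and $\tilde\eta$ have valuation at least $-2i\epsilon_n$. Hence $\Phi(\tilde\eta(Z))-\Phi(x_n+Z)$ tends to $0$ coefficientwise. Since $v(\Phi'(y))$ is bounded, each coefficient of the formal inverse of $\Phi$ at $y$ is bounded as $n\to\infty$. Applying this inverse shows that $\tilde\eta-\eta$ tends to $0$ coefficientwise, which proves \eqref{eq:taylor}.

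The elementary symmetric functions of the $N$ values $\eta_i(x,y)$, for given $x$, are rational functions of $x$. By Step 2 they have no poles in $D\setminus\{0\}$. They have none at $0$ either, since the formal solutions there are $y=\tau_\zeta(x)$, for which $\eta_i(x,y)=\tau_\zeta^{(i)}(x)/i!$. A rational function without poles in $D$ is bounded on $D$ by its Gauss norm, which is the limit of its absolute values at the $x_n$. By \eqref{eq:taylor}, our symmetric functions are therefore integral at $x=0$. So the $i$th coefficient of each $\tau_\zeta$ is integral.

\emph{Step 4: $\Omega$ is integral.} Let $\zeta$ have order $N$, and put
\[S=\sum_{j=0}^{N-1}\zeta^{-j}\tau_{\zeta^j}=Nx+O(x^2).\]
This series has integral coefficients in $K(\zeta)$, and $S\circ\tau_\zeta=\zeta S$. The orbits of $\tau_\zeta$ on $D\setminus\{0\}$ are the fibres of $\Phi$, each of which consists of $N$ simple points. So the finitely many non-zero zeros of $S$ in $D$ form a union of such fibres, counted with multiplicity. Divide $S$ by the corresponding $\tau_\zeta$-invariant factors $\Phi(x)-b$, and by a constant. By Weierstrass preparation, we obtain an integral series $\omega=x+O(x^2)$ with $\omega\circ\tau_\zeta=\zeta\omega$.

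Then $\omega\circ\Omega^{-1}$ commutes with multiplication by $\zeta$, so it is congruent to $x$ modulo $x^{N+1}$. Thus $\Omega\equiv\omega\pmod{x^{N+1}}$. Since $\ell$ was arbitrary, $\Omega$ has integral coefficients.
\end{proof}

\end{document}
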